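\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cw}{cw}
\newcommand{\F}{\mathbb F_2}

\begin{document}
\begin{frontmatter}
\title{Sharp Bounds for Hereditary Graph Product Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hlin\v{e}n\'y and Jedelsk\'y proved that every subgraph of the strong product of a graph $Q$ of maximum degree $\Delta$ and a graph of tree-width $k$ is an \emph{induced} subgraph of the strong product of $Q$ and a graph of tree-width $\Delta^{O(\Delta k)}$.
We show that the best possible bound is $k\,2^{(\Delta+1)k+\Delta/2}$, up to a factor polynomial in $\Delta$.
For fixed $\Delta$, we also determine the best possible clique-width of the new factor up to a constant.

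For planar graphs, with $Q$ a path, we lower their tree-width bound from $39$ to $32$.
We also prove that tree-width $6$, which suffices for ordinary subgraphs, does not suffice for induced ones.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The Planar graph product structure theorem of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW} places every planar graph inside the strong product ($\boxtimes$) of a path and a graph of tree-width at most~$8$.
Ueckerdt, Wood and Yi~\cite{UWY} lowered the constant to $6$, where it still stands (see~\cite{DHMW}).
The theorem underlies the known bounds on queue layouts~\cite{DJMMUW}, non-repetitive colourings~\cite{DEJWW} and adjacency labellings~\cite{DEGJMM} of planar graphs.

In these statements the product only tells which edges \emph{may} be present.
Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ} developed a hereditary version, in which the graph has to be an induced subgraph of the product, and applied it to first-order transductions in~\cite{HJtrans}.
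Their main theorem says that the traditional structure can always be made induced.
If $G\subseteq Q\boxtimes M$, where $Q$ has maximum degree $\Delta\ge2$ and $M$ has tree-width $k$, then $G$ is an induced subgraph of $Q\boxtimes M_1$ and of $Q\boxtimes M_2$ with
\begin{align*}
\cw(M_1)&\le(\Delta^2+2)\,\Delta^{2(\Delta+1)(k+1)},\\
\tw(M_2)&\le(k+1)(\Delta^2+1)\,\Delta^{2(\Delta+1)(k+1)} .
\end{align*}
They give smaller bounds when the square of $Q$ has small chromatic number; for paths these are $4\cdot8^{k+1}$ and $3(k+1)8^{k+1}$.
For planar graphs, a separate argument gives them a path and a factor of tree-width at most~$39$.
As far as we know, these bounds have not been improved, and no matching lower bounds were known.

We ask what the passage to induced subgraphs really costs.
We answer this for the general theorem, and narrow down the answer for planar graphs.

\subsection*{Overview of results}

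Let $\tau(k,\Delta)$ be the least integer such that, whenever $Q$ has maximum degree at most $\Delta$ and $\tw(M)\le k$, every $G\subseteq Q\boxtimes M$ is an induced subgraph of some $Q\boxtimes M'$ with $\tw(M')\le\tau(k,\Delta)$.
Define $\kappa(k,\Delta)$ in the same way with $\cw(M')$ in place of $\tw(M')$.

\begin{theorem}[Theorems~\ref{thm:upper}, \ref{thm:lowertw} and~\ref{thm:lowercw}]\label{thm:A}
There is a constant $c$ such that, for all $k\ge1$ and $\Delta\ge2$,
\[
\Delta^{-c}\ \le\ \frac{\tau(k,\Delta)}{k\,2^{(\Delta+1)k+\Delta/2}}\ \le\ \Delta^{c}.
\]
For every fixed $\Delta\ge2$ we have $\kappa(k,\Delta)=\Theta\big(2^{(\Delta+1)k}\big)$.
\end{theorem}

So the base of the exponential drops from $\Delta^{2(\Delta+1)}$ to $2^{\Delta+1}$, and it cannot drop further.
The lower bounds hold even if $Q$ may be exchanged for any other graph of maximum degree at most~$\Delta$.
For paths we gain a factor of $4$ in both bounds of~\cite{HJ}, and show that the orders $k\,8^k$ and $8^k$ are optimal.
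By \cite[Theorem~1.1]{HJ}, the statements on clique-width translate directly to the $\mathcal H$-clique-width introduced there.

The upper bound keeps the plan of~\cite{HJ}.
Every vertex of $M$ is replaced by many copies, and the copy chosen for a vertex of $G$ encodes some of its neighbours, which are addressed through a colouring of the square of~$Q$.
We make two changes.
The neighbourhoods are encoded by linear maps, whose overhead does not depend on~$k$.
Moreover, the edges within one copy of $Q$ are shared out almost evenly between their ends, in a way that can be read off from polynomially many colours.

\begin{theorem}[Theorems~\ref{thm:planar} and~\ref{thm:seven}]\label{thm:B}
Every planar graph is an induced subgraph of $P\boxtimes M$ for a path $P$ and a graph $M$ of tree-width at most~$32$.
The statement becomes false if $32$ is replaced by~$6$.
\end{theorem}

Together with~\cite{UWY}, this shows that the optimal constant for planar graphs is strictly larger in the induced setting than in the traditional one.
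We do not determine its exact value.

\subsection*{Paper organisation}
Section~\ref{sec:prelim} fixes notation and lists the tools we use.
Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower bounds of Theorem~\ref{thm:A}.
Sections~\ref{sec:planar} and~\ref{sec:seven} prove the two halves of Theorem~\ref{thm:B}, and can be read independently of the two sections before them.
Section~\ref{sec:conclu} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $N(q)$ and $N[q]$ denote open and closed neighbourhoods.
We write $G\subseteq H$ and $G\subseteq_i H$ if $G$ is isomorphic to a subgraph and to an induced subgraph of $H$, respectively.

\subparagraph{Products.}
The graph $Q\boxtimes M$ has the vertices $[q,m]$ with $q\in V(Q)$ and $m\in V(M)$.
Distinct vertices $[q,m]$ and $[q',m']$ are adjacent if $q'\in N[q]$ and $m'\in N[m]$.
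We call $V(Q)\times\{m\}$ a \emph{column}.

Given $G\subseteq_i Q\boxtimes M$, write each vertex of $G$ as $x=[\pi(x),\mu(x)]$.
A \emph{class} is a nonempty set of the form $\mu^{-1}(m)$; note that $\pi$ is injective on every class.
A tree decomposition of $M$ of width $w$ \emph{lifts} to a tree decomposition of $G$ in which every bag is a union of at most $w+1$ classes.
If $Q$ is a path, we regard $\pi(x)$ as an integer and call it the \emph{level} $\ell(x)$ of~$x$.

\subparagraph{Width measures.}
We use the usual definitions of tree-width $\tw$ and clique-width $\cw$.
In a tree decomposition, vertices that pairwise share a bag all lie in one bag.
Two vertices share a bag if they are joined by more internally disjoint paths than any bag has vertices.
A clique-width expression builds a graph by creating coloured vertices, taking disjoint unions, adding all edges between two colours, and recolouring.
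Vertices that have equal colours in a subexpression have equal neighbourhoods outside that subexpression.

\subparagraph{Near-triangulations.}
Consider a plane graph bounded by a cycle $C$, all of whose inner faces are triangles.
We use two classical facts about colourings of its vertices.
\emph{Sperner's lemma}: if three colours are used and they split $C$ into three nonempty paths, then some inner face has all three colours.
\emph{The Hex lemma}: if two colours are used and they split $C$ into four nonempty paths, then two of these paths are joined by a monochromatic path.

\subparagraph{Probabilistic tools.}
We use the Chernoff and Hoeffding bounds and the Lov\'asz Local Lemma~\cite{AS}.
By the last of these, events of probability at most $p$, each mutually independent of all but $D$ others, can be avoided simultaneously if $ep(D+1)\le1$.
We also use the following case of \cite[Theorem~9.23]{OD}.
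If $Y$ is a polynomial of degree at most $2$ in independent uniform signs and $\mathbb E\,Y^2\le\sigma^2$, then
\begin{equation}\label{eq:quad}
\Pr\big[\,|Y|>u\sigma\,\big]\le e^{-u/e}\qquad\text{for all }u\ge2e .
\end{equation}

\section{From Subgraphs to Induced Subgraphs}\label{sec:upper}

In this section and the next one, put $f(k,\Delta)=2^{(\Delta+1)k+\Delta/2}$.

\begin{theorem}\label{thm:upper}
There is a constant $c$ with the following property.
Let $k\ge1$ and $\Delta\ge2$, let $Q$ have maximum degree at most $\Delta$, let $\tw(M)\le k$, and let $G\subseteq Q\boxtimes M$.
Then $G\subseteq_i Q\boxtimes M'$ for a graph $M'$ with
\[
\tw(M')<(k+1)\,\Delta^c f(k,\Delta)\qquad\text{and}\qquad \cw(M')\le\Delta^c f(k,\Delta).
\]
If $Q$ is a path, we can achieve $\tw(M')<6(k+1)8^k$ and $\cw(M')\le8^{k+1}$.
\end{theorem}

We need two lemmas.
An \emph{$r$-family} for a set $S$ is a family of maps $S\to\F^{\,r}$ such that any at most $r$ elements of $S$ are sent to linearly independent vectors by some member $h$ of the family.
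For such $h$, we can prescribe the values $\langle x,h(\alpha)\rangle\in\F$ on these elements $\alpha$ arbitrarily, by a suitable choice of $x\in\F^{\,r}$.
These are the covering perfect hash families of~\cite{SMC}.
The following bound is known (see~\cite{CLS}), and we include its short proof.

\begin{lemma}\label{lem:hash}
For $|S|\ge2$ and $r\ge1$, there is an $r$-family for $S$ with at most $\lceil4r\ln|S|\rceil$ members.
\end{lemma}
\begin{proof}
A uniformly random map works for a given subset with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$.
Hence $\lceil4r\ln|S|\rceil$ independent maps all fail on it with probability less than $|S|^{-r}$.
There are at most $|S|^r$ nonempty subsets to consider.
\end{proof}

Let $s:V(Q)\to S$ be injective on every closed neighbourhood, and let $\to$ be a tournament on~$S$.
We say that $q$ \emph{owns} the edge $qq'$ if $s(q)\to s(q')$.
The colouring $s$, with this tournament, is \emph{$t$-balanced} if every vertex owns at most $t$ edges.
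An Eulerian orientation would give each vertex about $\Delta/2$ edges, but it need not be determined by few colours.
The next lemma loses only a logarithmic term.

\begin{lemma}\label{lem:balanced}
Every graph $Q$ of maximum degree at most $\Delta\ge2$ has a $t$-balanced colouring with $O(\Delta^6)$ colours, where $t=\Delta/2+O(\log\Delta)$.
\end{lemma}
\begin{proof}
Let $d=\Delta^2+1$.
A greedy colouring $s_0:V(Q)\to\{1,\dots,d\}$ of the square of $Q$ is $\Delta$-balanced for any tournament, so we may assume that $\Delta$ is large.
By passing to a supergraph first, we may also assume that $Q$ is $\Delta$-regular.
Put $\rho=10\sqrt{\Delta\ln\Delta}$, so that $\Delta/\rho=\rho/(100\ln\Delta)$.

We make three rounds of random choices.
In each round, every vertex has at most one bad event, which has probability at most $\Delta^{-5}$ and depends only on choices within distance $2$ of that vertex.
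The Local Lemma then lets us avoid all bad events of the round.

\emph{Round 1.}
Put each vertex into a set $R$ with probability $2\rho/\Delta$, and let $\rho_q=|N(q)\cap R|$.
The bad event at $q$ is $\rho_q\notin[\rho,3\rho]$.
It has probability at most $2e^{-\rho/6}$.

\emph{Round 2.}
Choose uniform signs $y_q\in\{-1,1\}$.
For an edge $qq'$ with $s_0(q)<s_0(q')$, put $\varepsilon(q,q')=y_qy_{q'}$ and $\varepsilon(q',q)=-y_qy_{q'}$.
An edge with both ends in $R$, or with both ends outside $R$, is given to the end $q$ with $\varepsilon(q,q')=1$.
For $q\notin R$ and $r\in R$ let
\[
D_q=\sum_{q'\in N(q)\setminus R}\varepsilon(q,q'),\qquad E_r=\sum_{q\in N(r)\setminus R}\frac{D_q}{\rho_q}.
\]
The bad event at $q$ is $|D_q|>\rho/2$.
As $D_q$ is a sum of at most $\Delta$ independent signs, its probability is at most $2e^{-\rho^2/(8\Delta)}\le2\Delta^{-12}$.
The bad event at $r$ is $|E_r|>\rho/5$.
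The sum $E_r$ involves at most $\Delta^2$ distinct monomials $y_qy_{q'}$, each with a coefficient of absolute value at most $1/\rho$.
So \eqref{eq:quad} applies with $\sigma=\Delta/\rho$ and $u=20\ln\Delta$, and bounds the probability by $\Delta^{-7}$.

\emph{Round 3.}
Let $L=\lceil2000\ln\Delta\rceil$.
For $q\notin R$ put $n_q=\lceil(\rho_q-D_q)/2\rceil+L$, and note that $1\le n_q\le\rho_q$.
Order $N(q)\cap R$ cyclically by $s_0$, and choose a run of $n_q$ consecutive members with a uniformly random start.
The run consists of the members whose $s_0$-colours lie in some nonempty cyclic interval $I_q$ of $\{1,\dots,d\}$.
Give to $q$ its edges to this run, and give its other edges to $R$ to their ends in~$R$.
The number of edges of $q$ is now
\[
(\Delta-\rho_q+D_q)/2+n_q\ \le\ \Delta/2+L+1 .
\]
A vertex $r\in R$ has at most $3\rho$ neighbours in $R$ and at least $3\Delta/4$ neighbours $q\notin R$.
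It receives the edges to the latter independently, each with probability
$1-n_q/\rho_q\le\frac12+\frac{D_q}{2\rho_q}-\frac{L}{3\rho}$.
The expected number of its edges is therefore at most
\[
3\rho+\frac\Delta2+\frac{E_r}2-\frac{L\Delta}{4\rho}\ \le\ 3\rho+\frac\Delta2+\frac\rho{10}-5\rho\ \le\ \frac\Delta2-\rho .
\]
The bad event is that $r$ receives more than $\Delta/2$ edges.
It has probability at most $e^{-2\rho^2/\Delta}=\Delta^{-200}$.

Finally, put $I_r=\emptyset$ for $r\in R$, and let $s(q)=(s_0(q),y_q,I_q)$.
This uses $O(d^3)$ colours.
The colours of the ends of an edge determine which end received it, so a suitable tournament exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
After adding edges, we may assume that $M$ is connected and chordal, with no clique larger than $k+1$.
Order $V(M)$ so that the set $B_m$ of earlier neighbours of each vertex $m$ is a clique.
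Let the parent of $m$ be the last member of $B_m$.
This gives a rooted tree on $V(M)$ in which $B_m$ consists of ancestors of $m$, and $B_{m'}\subseteq B_m\cup\{m\}$ for every child $m'$ of~$m$.
The sets $B_m\cup\{m\}$ are the bags of a tree decomposition on this tree.

Take a $t$-balanced colouring $s:V(Q)\to S$, where $t\ge1$ is an integer, a $t$-family $\mathcal F$ for $S$, and a $(\Delta+1)$-family $\mathcal F'$ for~$S$.
For $m\in V(M)$, let $V_m$ be the set of all tuples
\[
(m,\alpha,g,z,h,x),\qquad \alpha\in S,\ \ g\in\mathcal F,\ \ z\in\F^{\,t},\ \ h\in\mathcal F',\ \ x:B_m\to\F^{\,\Delta+1}.
\]
The graph $M'$ has vertex set $\bigcup_mV_m$.
Its edges are obtained by joining each tuple $(m,\alpha,g,z,h,x)$ to all tuples $(m',\alpha',\dots)$ such that
\begin{itemize}
\item[(i)] $m'\in B_m$ and $\langle x(m'),h(\alpha')\rangle=1$, or
\item[(ii)] $m'=m$, $\alpha\to\alpha'$ and $\langle z,g(\alpha')\rangle=1$.
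\end{itemize}
Put $n_2=|\mathcal F'|\,2^{(\Delta+1)k}$ and $n_1=|S|\,|\mathcal F|\,2^t\,n_2$.
Then $|V_m|\le n_1$, and replacing each $m$ by $V_m$ in the tree decomposition shows that $\tw(M')<(k+1)n_1$.

\begin{claim}
$G\subseteq_i Q\boxtimes M'$.
\end{claim}
\begin{proof}[Subproof]
Map a vertex $v=[q,m]$ of $G$ to $[q,(m,s(q),g,z,h,x)]$, with the entries chosen as follows.
The colours on $N[q]$ are distinct and there are at most $\Delta+1$ of them.
So we can choose $h$, and then each $x(m')$ for $m'\in B_m$, so that for all $q'\in N[q]$,
\[
\langle x(m'),h(s(q'))\rangle=1\iff [q',m']\text{ is a neighbour of $v$ in }G .
\]
Likewise we can choose $g$ and $z$ so that, for each of the at most $t$ edges $qq'$ owned by $q$,
\[
\langle z,g(s(q'))\rangle=1\iff [q',m]\text{ is a neighbour of $v$ in }G .
\]
The map is clearly injective.
Consider distinct vertices $[q,m]$ and $[q',m']$ of~$G$.
If $q'\notin N[q]$ or $m'\notin N[m]$, then neither they nor their images are adjacent.
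Otherwise their two tuples are distinct, since $m\ne m'$ or $s(q)\ne s(q')$.
Their images are then adjacent exactly when the tuples are adjacent in~$M'$.
Up to symmetry, either $m'\in B_m$, or $m=m'$ and $q$ owns $qq'$.
In the first case (i), and in the second case (ii), reproduces the adjacency in~$G$.
\end{proof}

\begin{claim}
$\cw(M')\le n_1+2n_2$.
\end{claim}
\begin{proof}[Subproof]
We follow the usual passage from tree-width to clique-width, as in~\cite{CR,HJ}.
Let $V_m^+$ be the union of $V_m$ and the sets $V_{m'}$ over all descendants $m'$ of~$m$.
Extend the entry $x$ of every tuple by zero to all of $V(M)$.
The \emph{$m$-signature} of a tuple in $V_m^+$ is the pair $(h,x|_{B_m})$, so there are at most $n_2$ such signatures.
If $m'$ is a child of $m$ and $v\in V_{m'}^+$, then the entry $x$ of $v$ vanishes on $B_m\setminus B_{m'}$.
Hence the $m'$-signature of $v$ determines both its $m$-signature and its neighbours in~$V_m$.

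We use $n_1$ private colours and two pools of $n_2$ colours each.
By induction from the leaves, we build $M'[V_m^+]$ with the $m$-signatures recorded in the first pool.
Start by building $M'[V_m]$ with a private colour for every vertex.
For each child $m'$ in turn, take the expression for $V_{m'}^+$, move its colours to the second pool, and form the disjoint union with the graph built so far.
Add the edges between $V_{m'}^+$ and $V_m$, and recolour the second pool into the first according to $m$-signatures.
At the end, recolour $V_m$ into the first pool too.
\end{proof}

Lemmas~\ref{lem:hash} and~\ref{lem:balanced} give $n_2\le n_1\le\Delta^{O(1)}f(k,\Delta)$, which proves the general bounds.
If $Q$ is a path, then $\Delta=2$ and we colour $Q$ periodically by $S=\mathbb Z_3$.
With the cyclic tournament this colouring is $1$-balanced.
Let $\mathcal F$ consist of the constant map $1$, and $\mathcal F'$ of one bijection onto a basis of $\F^{\,3}$.
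Then $n_2=8^k$ and $n_1=6\cdot8^k$.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

The lower bound on tree-width rests on counting, as does the lower bound of Kostochka, Sopena and Zhu~\cite{KSZ} for oriented colourings.
We attach many copies of every possible column, so that some copy has to use fresh classes; lower bounds of this kind appear in~\cite{DJMMUW}.

\begin{theorem}\label{thm:lowertw}
For all $k\ge1$ and $\Delta\ge2$, there is a graph $G\subseteq Q\boxtimes M$, where $Q$ has maximum degree $\Delta$ and $\tw(M)\le k$, with the following property.
If $G\subseteq_i Q'\boxtimes M'$ and $Q'$ has maximum degree at most $\Delta$, then
\[
\tw(M')\ \ge\ \frac{k\,f(k,\Delta)}{2\Delta+2}-1 .
\]
For $\Delta=2$, the graph $Q$ is a path and the bound equals $k\,8^k/3-1$.
\end{theorem}

\begin{proof}
Put $\nu=f(k,\Delta)/(2\Delta+2)$.
Let $a$ and $b$ be the largest integers smaller than $\nu$ and $k\nu$, respectively.
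Let $Q$ be a path if $\Delta=2$, and a connected $\Delta$-regular graph otherwise.
It has $n$ vertices and $n'\ge\Delta n/2-1$ edges, and we take $n$ so large that
\begin{equation}\label{eq:count}
\big((\Delta+1)a\big)^n\,2^{a^2+ab}\ <\ 2^{-2k-1}\big((\Delta+1)\nu\big)^n .
\end{equation}
Put $\beta=(\Delta+1)^{n+2k+2}$.

We build $M$ and $G$ together, starting from $M=K_k$ and $G=Q\boxtimes K_k$.
For a $k$-clique $K$ of $M$, fix $m_K\in K$ and write $V_K=V(Q)\times K$.
If a new vertex $m$ with neighbourhood $K$ is added to $M$, the product gains $k(2n'+n)+n'$ edges.
A \emph{pattern} on $K$ is a subset of these edges that contains the $n$ edges $[q,m][q,m_K]$.
The number of patterns is $2^{k(2n'+n)+n'-n}$, which is at least the right-hand side of~\eqref{eq:count}.

In one \emph{round} we do the following for every current $k$-clique $K$ and every pattern on~$K$.
We add $b\beta+1$ new vertices with neighbourhood $K$ to $M$, and we add their columns to $G$, each with the edges given by the pattern.
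We perform $k+1$ rounds.
Clearly $\tw(M)\le k$, and $G$ is connected with diameter at most $n+2k+2$.

Suppose that $G\subseteq_i Q'\boxtimes M'$ with $\tw(M')+1\le b$, and take the lifted tree decomposition of~$G$.
By the bound on the diameter, $\pi$ takes at most $\beta$ values.
So every class has at most $\beta$ vertices, and every bag has at most $b\beta$.

\begin{claim}\label{clm:fresh}
Let $K$ be a $k$-clique present at the start of a round.
Then $V_K$ lies in a bag.
Moreover, some column attached to $K$ in this round meets at least $\nu$ classes, none of which meets~$V_K$.
\end{claim}
\begin{proof}[Subproof]
The $b\beta+1$ columns with the full pattern are connected, and each contains a neighbour of every vertex of~$V_K$.
Hence any two vertices of $V_K$ share a bag, and so $V_K$ lies in a bag.

At most $b$ classes meet $V_K$; call them \emph{old}.
They contain at most $b\beta$ vertices, so every pattern has a column $V(Q)\times\{m\}$ avoiding all old classes.
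Suppose that each of these columns meets at most $a$ classes, which we number from $1$ to at most~$a$.
Since $G$ is an induced subgraph of the product, the pattern of the column is determined by the following data:
\begin{itemize}
\item for each $q$, the number of the class of $[q,m]$, for which there are $a^n$ choices in total;
\item for each $q$, the vertex $\pi([q,m])$, which lies in $N[\pi([q,m_K])]$, giving at most $(\Delta+1)^n$ choices;
\item the adjacencies in $M'$ among the numbered classes, and between them and the old classes, giving at most $2^{a^2+ab}$ choices.
\end{itemize}
By~\eqref{eq:count}, there are more patterns than such data, a contradiction.
\end{proof}

Start with the initial clique.
In each of the first $k$ rounds, replace one of its remaining original vertices by the vertex whose column is provided by Claim~\ref{clm:fresh}.
We end with a $k$-clique $K$ whose columns meet pairwise disjoint sets of at least $\nu$ classes each.
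The last round forces $V_K$ into one bag, which then contains at least $k\nu>b$ classes.
This contradiction finishes the proof.
\end{proof}

For clique-width, an exponential lower bound in terms of tree-width was first given by Corneil and Rotics~\cite{CR}, with base $\sqrt2$.
We need the full base, and obtain it from a different construction.

\begin{theorem}\label{thm:lowercw}
For all $k\ge2$ and $\Delta\ge2$, there is a graph $G\subseteq K_{1,\Delta}\boxtimes M$, where $\tw(M)\le k$, with the following property.
If $G\subseteq_i Q'\boxtimes M'$ and $Q'$ has maximum degree at most $\Delta$, then $\cw(M')\ge2^{(\Delta+1)(k-1)}/(2\Delta+2)$.
\end{theorem}

\begin{proof}
Put $a=(\Delta+1)(k-1)$.
Let $T$ be obtained from a complete binary tree of large height by subdividing each edge with $2^{a-1}$ vertices.
Let $M$ consist of $T$ and $k-1$ universal vertices, so that $\tw(M)\le k$.
Let $A$ be the union of the columns of the universal vertices; thus $|A|=a$.
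Identify $T$ with its copy in the product at the centre of the star.
In the product, every vertex of this copy is adjacent to all of~$A$.

The graph $G$ consists of $T$, the set $A$, and some edges between them.
Fix $a_0\in A$ and join it to all of~$T$.
Choose the other edges so that, along every subdivided edge, each of the $2^{a-1}$ subsets of $A$ containing $a_0$ is the neighbourhood in $A$ of a subdividing vertex.

Suppose that $G\subseteq_i Q'\boxtimes M'$ and $w:=(\Delta+1)\cw(M')<2^{a-1}$.
Fix an optimal expression for~$M'$.
To each node of the expression tree associate the union $X\subseteq V(G)$ of the classes created below it.
As $a_0$ is adjacent to all of $T$, the map $\pi$ takes at most $\Delta+1$ values on~$T$.
So the vertices of $X\cap V(T)$ have at most $w$ distinct neighbourhoods outside~$X$.
Since $T$ has maximum degree $3$, at most $3w$ of them have a neighbour in $T-X$, and at most $9w$ edges of $T$ leave~$X$.

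If $X\cap A=\emptyset$, then $X$ misses a subdividing vertex of every subdivided edge, because $w<2^{a-1}$.
In that case $T[X\cap V(T)]$ has at most $3w$ components, each with at most $3\cdot2^{a-1}+1$ vertices.
Thus $|X|\le b$ for a number $b$ independent of the height of~$T$.

At every union node, put first a child whose set meets $A$, if there is one.
List the vertices of $T$ according to the resulting order of the leaves.
Consider a prefix of this list, ending in the class of some leaf.
It consists of part of that class, together with the vertices of $T$ in the sets of the first children hanging off the path from the root to the leaf.
At most $a$ of these sets meet~$A$.
If one of them avoids $A$, then so does the set of its parent; hence all such sets lie in the set of the highest node on the path that avoids~$A$.
It follows that at most $9wa+3b+3(\Delta+1)$ edges of $T$ leave the prefix.

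This bounds the path-width of $T$ independently of its height.
But complete binary trees, and hence their subdivisions, have unbounded path-width~\cite{Bod}.
\end{proof}

\section{Induced Product Structure of Planar Graphs}\label{sec:planar}

We use the recursion along vertical paths from~\cite{DJMMUW}.
Its induced version in~\cite{HJ} splits the interior of each path by levels modulo $3$ and treats both ends separately, which costs five vertices of $M$ for each of eight paths in a bag.
We keep the splitting modulo $3$, but pay only once for each junction of two paths.
A bag will hold at most eight paths and nine junctions.

\begin{theorem}\label{thm:planar}
Every planar graph $G$ satisfies $G\subseteq_i P\boxtimes M$ for a path $P$ and a graph $M$ of tree-width at most~$32$.
\end{theorem}

\begin{proof}
Every planar graph is an induced subgraph of a plane triangulation, so assume that $G$ is one.
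Fix a breadth-first search tree rooted on the outer face, and let $\ell(v)$ be the distance of $v$ from the root.
A path is \emph{vertical} if it is a subpath of a root-to-leaf path of this tree.

We partition $V(G)$ into \emph{parts} of two kinds.
A \emph{joint} is a single vertex and has weight~$1$.
A \emph{rod} is the vertex set of a vertical path, possibly of one vertex, and has weight~$3$.
In the \emph{quotient} graph, two parts are adjacent if some edge joins them.
The weight of a set of parts is the sum of their weights.

\begin{claim}\label{clm:rods}
Suppose that no edge joins two different rods, and that the quotient has a tree decomposition with bags of weight at most~$w$.
Then $G\subseteq_i P\boxtimes M$ for a path $P$ and a graph $M$ with $\tw(M)\le w-1$.
\end{claim}
\begin{proof}[Subproof]
Split each rod into at most three sets according to $\ell$ modulo~$3$.
These sets and the joints are the vertices of $M$, two of them being adjacent if an edge of $G$ joins them.
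Then $\tw(M)\le w-1$.
Let $\mu(v)$ be the vertex of $M$ containing~$v$.
The map $v\mapsto[\ell(v),\mu(v)]$ is injective and preserves edges.

Conversely, let $u\ne v$ have adjacent images.
Then $|\ell(u)-\ell(v)|\le1$, so $\mu(u)\ne\mu(v)$, and these two sets are adjacent in~$M$.
If both $u$ and $v$ lie in rods, they lie in the same rod and are consecutive on it.
If $u$ is a joint, it has a neighbour $v'\in\mu(v)$, and $|\ell(v)-\ell(v')|\le2$ forces $v'=v$.
In both cases $uv\in E(G)$.
\end{proof}

For a cycle $C$, let $G_C$ consist of $C$ and everything drawn inside it.

\begin{claim}\label{clm:recursion}
Suppose that the vertices of a cycle $C$ have been assigned to parts containing no vertex inside $C$, that no edge of $G_C$ joins two of these rods, and that $C$ has at most six joints.
Then the vertices inside $C$ can be partitioned into new parts so that
\begin{itemize}
\item no edge of $G_C$ joins two different rods, and
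\item the quotient of $G_C$ has a tree decomposition with bags of weight at most $33$, one of which contains all parts meeting~$C$.
\end{itemize}
\end{claim}

\begin{proof}[Subproof]
Adjacency refers to $G_C$ throughout.
As long as different rods are non-adjacent, a cycle with $j$ joints meets at most $j$ rods, so the parts meeting it have weight at most~$4j$.

We use induction on the number of inner faces of $G_C$.
If $C$ bounds a face, one bag suffices.
Otherwise we divide the disc of $C$ by one or two paths into smaller discs, each bounded by a cycle with at most six joints, and we assign the vertices of these paths to new parts.
We then give one bag, or two adjacent bags, such that the parts meeting $C$, and those meeting any one of the smaller cycles, lie in a single bag.
The decompositions obtained by induction can be attached to these bags.
This is valid because a part occurring both in the decomposition of a smaller cycle and elsewhere must meet that cycle.

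If $C$ has a chord in $G_C$, we divide along it and use the bag of all parts meeting~$C$.
So assume there is no chord.
If $C$ has at most five joints, take the inner face at some edge of~$C$.
Make its third vertex a joint, divide along the other two edges of the face, and add the new joint to the same bag.
It remains to treat the case of exactly six joints.

\smallskip\emph{Three legs.}
Split $C$ into three paths $C_1,C_2,C_3$ in clockwise order, each starting with a joint and containing exactly two joints.
For every vertex inside $C$ that has a neighbour on $C$, fix one such neighbour as its \emph{anchor}, choosing it in a rod whenever possible.
For $v$ inside $C$, follow the tree from $v$ towards the root up to the first vertex with a neighbour on $C$, called the \emph{foot}, and then step to its anchor.
Call this path $L(v)$.
For $v\in V(C)$, let $L(v)$ consist of $v$ alone, which is its own anchor.

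Colour $v$ by $i$ if $L(v)$ ends on $C_i$.
Then every path $L(v)$ is monochromatic.
Sperner's lemma gives an inner face $x_1x_2x_3$ with $x_i$ of colour~$i$.
The paths $L_i=L(x_i)$ are disjoint, and we traverse $L_i$ starting from its anchor $a_i\in V(C_i)$.

The clockwise arc of $C$ from $a_i$ to $a_{i+1}$ (indices modulo $3$) has at most three joints in its interior, namely at most one from $C_i$ and two from $C_{i+1}$.
Let $n_i$ be the number of joints on this arc, including its ends.
The sum $n_1+n_2+n_3$ equals six plus the number of anchors $a_i$ that are joints.
Hence one of the following holds.
\begin{itemize}
\item[(A)] Some $n_i\ge3$; say $n_1\ge3$.
\item[(B)] All three anchors lie in rods, and each of the three arcs has exactly two joints.
\end{itemize}
For $j=2,3$, let $t_j$ be the first vertex of $L_j$ with a neighbour on $L_1$, and let $v_j$ be such a neighbour.
Case (B) is symmetric in the indices $2$ and $3$, so in that case we assume that $v_3$ does not come after $v_2$ on~$L_1$.

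\smallskip\emph{The first path.}
Let $Y$ run from $a_1$ along $L_1$ to $v_2$, then to $t_2$, and back along $L_2$ to~$a_2$.
Both arcs of $C$ between $a_1$ and $a_2$ have inner vertices and $C$ has no chord, so $Y$ has an inner vertex.
Make $t_2$ a joint unless $t_2=a_2$.
For $i=1,2$, make the foot of $L_i$ a joint if it lies on $Y$ and $a_i$ lies in a rod.
The remaining inner vertices of $Y$ form at most two new rods, one in $L_1$ and one in~$L_2$.

These two rods are non-adjacent by the choice of $t_2$.
Neither is adjacent to a rod meeting $C$: only a foot has neighbours on $C$, and a foot stays in a rod only if all these neighbours are joints.
The path $Y$, including its ends, has at most three joints, namely $t_2$ and one of the anchor and the foot of each leg.
The bag $X_1$ of all parts meeting $C\cup Y$ has weight at most $24+3+2\cdot3=33$.

In case (A), one arc between $a_1$ and $a_2$ has at most three joints in its interior, and the other has $6-n_1\le3$.
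So both cycles into which $Y$ divides $C$ have at most six joints, and the bag $X_1$ finishes this case.

\smallskip\emph{The second path.}
In case (B), the path $Y$ divides $C$ into a cycle with at most five joints and a cycle $C'$ through $a_3$ with at most seven joints.
Let $t$ be the first vertex of $L_3$ with a neighbour on $Y$; it exists because $v_3$ lies on~$Y$.
Let $b$ be a neighbour of $t$ on $Y$, chosen in a rod if possible.
Let $Z$ run from $a_3$ along $L_3$ to $t$ and then to~$b$.
This path divides~$C'$.

Make the foot of $L_3$ a joint if it lies on $Z$.
Make $t$ a joint if $t\ne a_3$ and $b$ lies in a rod.
The remaining inner vertices of $Z$ form at most one new rod, and the choice of $t$ and $b$ ensures that it is adjacent to no other rod.
The path $Z$, including its ends, has at most two joints: the foot, and one of $t$ and~$b$.
The bag $X_2$ of all parts meeting $C'\cup Z$ has weight at most $28+2+3=33$, and we make it adjacent to~$X_1$.

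Each of the two cycles into which $Z$ divides $C'$ consists of $Z$, an arc of $C$ with two joints, and a subpath of $Y$ starting at~$b$.
Suppose first that $b$ is an inner vertex of~$Y$.
The first and the last inner vertex of $Y$ are joints, since they are adjacent to the rod vertices $a_1$ and~$a_2$.
So each component of $Y-b$ has at most two joints, and each cycle has at most $2+2+2$.
Now suppose that $b\in\{a_1,a_2\}$.
Then $t\ne a_3$, as the anchors are pairwise non-adjacent, and so $t$ is the foot of~$L_3$.
Thus $Z$ has only one joint, and each cycle has at most $1+2+3$.
\end{proof}

Make the three vertices of the outer face joints, and apply Claim~\ref{clm:recursion} to the outer triangle.
Claim~\ref{clm:rods} with $w=33$ completes the proof.
\end{proof}

\section{Tree-Width Six Does Not Suffice}\label{sec:seven}

\begin{theorem}\label{thm:seven}
There is a planar graph $G$ such that $G\subseteq_i P\boxtimes M$, with $P$ a path, implies $\tw(M)\ge7$.
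\end{theorem}

The idea is that three disjoint paths crossing the same levels need eight classes.
We force three such paths into one bag by making the faces of a large grid expensive to cross.

\begin{proof}
Put $K=10^4$ and let $n$ be sufficiently large.
Take the unit grid on the surface of an $n\times n\times n$ cube, and replace each edge by a path of length~$50$.
The resulting graph $H$ is drawn on the sphere, is $2$-connected, and has maximum degree~$4$.
Its girth and the lengths of its faces all equal~$200$.

Fill each face $v_0v_1\dots v_{199}$ of $H$ as follows.
Draw $K$ concentric cycles in it, each with vertices numbered modulo $200K$, and join vertex $j$ of each cycle to vertices $j$ and $j+1$ of the next one.
Join a central vertex to the innermost cycle, and join $v_i$ to the vertices $iK,\dots,(i+1)K$ of the outermost cycle.
We obtain a triangulation $G_0$ of the sphere with the following property.
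\begin{itemize}
\item[(F)] If a path of length less than $K$ has both ends, but no inner vertex, in $H$, then its ends are adjacent in~$H$.
\end{itemize}
Indeed, such a path cannot reach a central vertex, and each step changes the number of the current vertex by at most one.
By (F), distances between vertices of $H$ are the same in $H$ and in $G_0$.
Note also that consecutive $H$-vertices on any cycle of $G_0$ lie on a common face of $H$, and so have distance at most~$100$.

Finally, obtain the planar graph $G$ from $G_0$ by performing the following operation twice: for every edge, add a new vertex adjacent just to its two ends.
Suppose that $G\subseteq_i P\boxtimes M$ with $\tw(M)\le6$.
Restrict the lifted tree decomposition to $G_0$.
Every bag meets at most seven classes, and so has at most seven vertices on each level.
From now on, paths, cycles and distances are taken in $G_0$, and a subgraph is \emph{in a bag} if its vertex set is.

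\begin{claim}\label{clm:three}
No bag contains three disjoint paths that all meet both level $i$ and level $i+3$.
\end{claim}
\begin{proof}[Subproof]
Call two distinct vertices of $G_0$ \emph{mates} if they are in the same class.
If $u,u'$ are mates and $y\ne u'$ is a neighbour of $u$ in $G$ with $|\ell(y)-\ell(u')|\le1$, then $y$ is also adjacent to $u'$, because $G$ is induced in the product.

We first show that the levels of mates $u,u'$ differ by at least~$2$.
Otherwise they differ by exactly $1$, and $uu'$ is an edge.
The vertex $x$ added on it in the first operation has the level of one of its ends, say of~$u$.
The vertex added on $xu'$ in the second operation then has level $\ell(u)$ or $\ell(u')$.
It is adjacent to $u'$, and hence to $u$, which is false.

Next, let $uv\in E(G_0)$ with $\ell(u)=i+1$ and $\ell(v)=i+2$, and let $x$ be the vertex added on $uv$ in the first operation.
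The only neighbours of $x$ in $G_0$ are $u$ and~$v$.
So if $\ell(x)=i+2$, then $u$ has no mate on level $i+3$, and if $\ell(x)=i+1$, then $v$ has no mate on level~$i$.

Each of three paths as in the claim contains such an edge $uv$.
By symmetry, the first alternative holds for two of them.
Their two vertices $u$, three vertices on level $i+2$, and three vertices on level $i+3$ lie in eight different classes, a contradiction.
\end{proof}

Let $I$ be an interval of levels, and consider a path whose ends have levels in~$I$.
It \emph{rises} (over $I$) if it reaches level $\max I+5$, and it \emph{sinks} if it reaches level $\min I-5$.
The interior of a rising path contains two disjoint subpaths from level $\max I+1$ to level $\max I+4$.
Claim~\ref{clm:three} therefore gives the following.
\begin{itemize}
\item[(R)] Among internally disjoint paths in a bag whose ends have levels in $I$, at most one rises and at most one sinks.
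A path that does neither has at most $7(|I|+8)$ vertices.
\end{itemize}

Let $D$ be a closed disc bounded by a cycle $C$.
An \emph{ear} in $D$ is a path that joins two distinct vertices of $C$ and otherwise runs in the interior of~$D$.

\begin{claim}\label{clm:ear}
If $C$ is in a bag and $D$ is not a face of $G_0$, then some bag contains $C$ together with an ear in~$D$.
\end{claim}
\begin{proof}[Subproof]
We may assume that $C$ has no chord in $D$.
For each edge $e$ of $C$, the face of $D$ at $e$ then has its third vertex $z_e$ in the interior of~$D$.
Fix an edge $e_0$ of~$C$.
Among the nodes whose bags contain $C$, choose one closest to the subtree of nodes whose bags contain $z_{e_0}$.
Let $X$ be its bag, and suppose that $X$ contains no ear.
In particular, no $z_e$ lies in~$X$.

For $e\ne e_0$, subdivide $e$ and $e_0$ by new vertices joined to $z_e$ and $z_{e_0}$, respectively.
Colour $X$ black and everything else white, and apply the Hex lemma in~$D$.
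A black path between the two black arcs would contain an ear, so the two new vertices are joined by a white path.
Hence all vertices $z_e$ lie in one component of $G_0-X$, and every vertex of $C$ has a neighbour in this component.
The next bag in the direction of $z_{e_0}$ therefore also contains $C$, contradicting our choice.
\end{proof}

\begin{claim}\label{clm:far}
Some cycle in a bag contains vertices $x_1,x_2\in V(H)$ at distance at least $K$ with $|\ell(x_1)-\ell(x_2)|\le200$.
\end{claim}
\begin{proof}[Subproof]
The graph $H$ has at least $6n^2$ vertices and diameter $O(n)$.
So some level contains a set $U$ of $m=\Omega(n)$ vertices of~$H$.
Take a minimal disc that is bounded by a cycle in a bag and has at least $m/2$ vertices of $U$ in its interior; the complement of a face shows that such discs exist.
Divide it by an ear from Claim~\ref{clm:ear}.
Both smaller discs have fewer than $m/2$ vertices of $U$ in their interiors, and the bag has at most seven vertices of~$U$.
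Hence the boundary $C$ of one of them has at least $m/4-4$ vertices of $U$ strictly on each side.

For $z\in V(H)$, let $\Omega_z$ be the union of the closed faces of $H$ that meet the ball of radius $3K$ around $z$ in~$H$.
This set lies in a disc-shaped patch of the cube surface of bounded diameter.
So there is a constant $\rho$, independent of $n$, such that any two vertices of $H$ at distance more than $\rho$ from $z$ are joined by a curve avoiding~$\Omega_z$.

At most $7(2\rho+1)$ vertices of $C$ are within $\rho$ levels of $U$, and $H$ has bounded degree.
Since $n$ is large, there are $u,v\in U$ on opposite sides of $C$ that have distance more than $\rho$ from all $H$-vertices of~$C$.
Let $z_1,\dots,z_r$ be these $H$-vertices in cyclic order; $r\ge2$ because $H$ is $2$-connected.

Suppose that $C$ does not satisfy the claim.
Group the levels into blocks of $100$ consecutive levels.
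Then $z_i$ and $z_{i+1}$ lie in equal or adjacent blocks, and any $z_i,z_j$ in equal or adjacent blocks have distance less than~$K$.
In each block that contains some $z_i$, choose one of them as a representative.
Fix shortest paths in $H$ from each $z_i$ to its representative, and between the representatives of adjacent blocks.

The piece of $C$ from $z_i$ to $z_{i+1}$ closes up, with two or three of the fixed paths, to a closed walk $W_i\subseteq\Omega_{z_i}$.
Each fixed path is used an even number of times in total, so the walks $W_i$ sum to $C$ modulo~$2$.
A curve from $u$ to $v$ in general position crosses $C$ an odd number of times, and hence also some $W_i$.
On the sphere this parity does not depend on the curve, yet some curve from $u$ to $v$ avoids $\Omega_{z_i}$.
This is a contradiction.
\end{proof}

Fix $x_1,x_2$ as in Claim~\ref{clm:far}.
Take a minimal disc bounded by a cycle $C$ that is in a bag and passes through $x_1$ and~$x_2$.
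This disc is not a face, so Claim~\ref{clm:ear} gives an ear $A$, with ends $y$ and $y'$, such that $C\cup A$ is in a bag.
Let $C_1,C_2$ be the two arcs of $C$ between $y$ and~$y'$.
By minimality, neither arc contains both $x_1$ and $x_2$.
So we may assume that $x_i$ is an inner vertex of $C_i$ for $i=1,2$.

We first show that $C_1$ and $A$ are short, after possibly exchanging the indices.
Claim~\ref{clm:three}, applied to the interiors of $C_1$, $C_2$ and $A$, gives $|\ell(y)-\ell(y')|\le4$.
Let $I$ be an interval of five levels containing $\ell(y)$ and $\ell(y')$.
By (R), one of the three paths has at most $91$ vertices, so $y$ and $y'$ have distance at most~$90$.
Also by (R), one of $C_1,C_2$ does not rise and one does not sink.
Hence $\ell(x_1)$ and $\ell(x_2)$ lie in the interval $I'$ obtained by extending $I$ by $204$ levels at each end.

By symmetry, assume that $x_2$ has distance at least $K/2$ from~$y$.
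Then $x_2$ splits $C_2$ into two paths, each of length at least $K/2-90>7(|I'|+8)$.
By (R) applied to $I'$, one of them rises and the other sinks.
So $C_2$ both rises and sinks over $I$, and (R) shows that $C_1$ and $A$ have at most $91$ vertices each.

Now follow $C$ from $x_1$ in both directions to the next $H$-vertices $x^-$ and $x^+$, along paths $S^-$ and $S^+$.
These vertices are within distance $100$ of $x_1$, so they differ from $x_2$ and from each other.
The vertices $x_1,x^+,x_2$ split $C$ into three paths whose ends are within $200$ levels of~$x_1$.
The two paths ending at $x_2$ have length at least $K-100$.
By (R), the third one, $S^+$, has at most $7\cdot409<3000$ vertices, and the same holds for~$S^-$.
By (F), both $x^-$ and $x^+$ are adjacent to $x_1$ in~$H$.

The graph $(S^-\cup S^+\cup C_1\cup A)-x_1$ is connected and has fewer than $K$ vertices, at most $184$ of which lie in~$H$.
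Take a path from $x^-$ to $x^+$ in it.
By (F), the $H$-vertices of this path form a path in~$H$.
Together with $x_1$ they give a cycle of $H$ of length less than $200$, contradicting the girth of~$H$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclu}

The main question we leave open is the exact constant for planar graphs.

\begin{problem}
What is the least $w$ such that every planar graph is an induced subgraph of the strong product of a path and a graph of tree-width at most~$w$?
By Theorem~\ref{thm:B}, $7\le w\le32$.
\end{problem}

One would like to run the recursion of Section~\ref{sec:planar} with five joints per cycle, in the spirit of~\cite{UWY}.
The difficulty is that two legs may run side by side with irregular edges between them, and then they cannot both become rods.

For clique-width, our bounds agree up to a constant for each fixed $\Delta$, but they differ by a factor $2^{O(\Delta)}$ when $\Delta$ grows.

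\begin{problem}
Determine $\kappa(k,\Delta)$ up to a factor polynomial in~$\Delta$.
\end{problem}

Finally, Lemmas~\ref{lem:hash} and~\ref{lem:balanced} have a consequence outside product structure.
An \emph{oriented colouring} of an oriented graph is a proper colouring in which all arcs between any two colour classes point the same way.
Give each vertex $q$ the colour $(s(q),g,z)$, where $\langle z,g(s(q'))\rangle$ records the direction of each arc $qq'$ owned by~$q$.
This is an oriented colouring with $2^{\Delta/2}\Delta^{O(1)}$ colours.
Kostochka, Sopena and Zhu~\cite{KSZ} showed that $2^{\Delta/2}$ colours can be necessary.
Their upper bound and its refinement by Clow and Stacho~\cite{CS}, who also combine distance-two colourings with random targets, are of order $\Delta^22^\Delta$.

\end{document}
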